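\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Counting Theta Functions for $\GL(n)$ by Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{enumerate}
\item[\S 1.] Determinant bundles
\item[\S 2.] The tensor product map
\item[\S 3.] Proof of Theorem 1
\item[\S 4.] An explicit decomposition
\end{enumerate}

Let $C$ be a smooth complex projective curve of genus $g$. The semistable
bundles of rank $n$ and degree $d$ on $C$ have a moduli space $\M=\M(n,d)$,
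in which those of a given determinant $L$ form a subvariety $\SM=\SM(n,L)$.
An auxiliary bundle $F$ on $C$ determines a theta bundle $\theta_F$ on $\M$,
whose restriction $\theta$ to $\SM$ does not depend on $F$; the definitions
are in Section~\ref{bundles}. The sections of $\theta_F^k$ and of $\theta^k$
are the {\it theta functions of level $k$} for $\GL(n)$ and for $\SL(n)$.

The purpose of this note is to give an elementary proof of the formula by
which Donagi and Tu \cite{DT} compared these two spaces.

\begin{thm}\label{formula}
Let $L\in\Pic^d(C)$ and $h=\gcd(n,d)$. For every theta bundle $\theta_F$ on
$\M(n,d)$ and every $k\ge 1$,
$$\dim H^0(\SM(n,L),\theta^k)\cdot k^g=\dim H^0(\M(n,d),\theta_F^k)\cdot h^g.$$
\end{thm}

The idea is as follows. The theta functions for $\GL(n)$ are the invariants
of the $n$-torsion group of the Jacobian in a tensor product $W\otimes U$,
where $W$ is the space of theta functions for $\SL(n)$ and $U$ is a space of
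classical theta functions. A nontrivial torsion point has trace zero on $U$,
and hence on $W\otimes U$, whatever it does to $W$. The invariants therefore
have dimension $\dim W\cdot\dim U/n^{2g}$, and this is the theorem.

Like the earlier proofs, ours starts from the covering $\tau$ of $\M$ by the
product of $\SM$ with the Jacobian. Donagi and Tu split $\tau_*\cO$ into line
bundles and show that these come from the Jacobian. They then use the formula
for the dependence of $\theta_F$ on $F$ to absorb each of them into an
automorphism of $\M$. None of these steps occurs here, and that formula is
not needed even to compute $\tau^*\theta_F$. Popa \cite{Po} recovers the
theorem from the Fourier--Mukai transform of $\det_*\theta_F^k$.

The shortest earlier argument known to us is the folklore one, which compares
Euler characteristics under $\tau$. It is no longer than ours on the page, but
it depends on the multiplicativity of $\chi$ under \'etale maps and on the
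vanishing of higher cohomology, on varieties that are in general singular.
Using the lemmas of \cite[\S 2]{Po} it can be moved to the Jacobian, where it
needs base change, a vanishing theorem and Riemann--Roch for vector bundles.
The proof below deals only with global sections, and replaces these theorems
by a look at the diagonal of one explicit matrix.

The ingredients are not new. The description by invariants goes back to
Beauville, Narasimhan and Ramanan \cite{BNR} in level one, and is stated for
all levels by Belkale \cite[\S 2]{Bel}, in both cases for trivial determinant.
The vanishing of the trace on $U$ is a classical property of the
Schr\"odinger representation. Beauville \cite{Be} and Oprea \cite{Op} average
traces of torsion points to obtain Verlinde formulas for $\mathrm{PGL}(n)$,
and for this they must compute the traces on $W$. Our only contribution is to
notice that the same averaging proves Theorem~\ref{formula} with no knowledge
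of those traces.

\bigskip
\leftline{{\bf Notation and Conventions.}}
\begin{enumerate}
\item[] $J_d=\Pic^d(C)$ and $J=J_0$
\item[] $T_n=\{t\in J\mid t^n\simeq\cO_C\}$, a group of order $n^{2g}$
\item[] $\boxtimes$ is the external tensor product of line bundles
\item[] $\e(s)=\exp(2\pi i s)$, and $u\cdot v=\sum u_iv_i$ for $u,v\in\CC^g$
\item[] A {\it lift} of an automorphism $\sigma$ to a line bundle $\xi$ is an
isomorphism $\sigma^*\xi\to\xi$. Composed with pullback, it gives an operator
on $H^0(\xi)$.
\end{enumerate}

\section{Determinant bundles}\label{bundles}

If $g=0$, then $\M$ and $\SM$ are both empty or both a point, and there is
nothing to prove. From now on $g\ge1$, and both are irreducible projective
varieties.

On $\M(r,r(g-1))$ the bundles with a nonzero section form a Cartier divisor
$\Theta$. Let $F$ be semistable of rank $n/h$ and degree $(n(g-1)-d)/h$; such
an $F$ is called a {\it minimal complementary bundle} for $\M(n,d)$. The
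{\it theta bundle} $\theta_F$ is the pullback of $\cO(\Theta)$ under
$$\M(n,d)\to\M(r,r(g-1)),\qquad E\mapsto E\otimes F,\qquad r=n^2/h.$$
In particular each $N\in J_{g-1}$ gives a classical theta bundle $\theta_N$
on $J$. The theta bundle $\theta$ on $\SM(n,L)$ is the ample generator of the
Picard group, or the trivial bundle if $\SM(n,L)$ is a point.

We use two properties that come with the construction of these bundles by
Drezet and Narasimhan \cite[Theorem B and \S 7]{DN}. They hold in every rank.

\begin{enumerate}
\item[(a)] For every minimal complementary $F$, the restriction of $\theta_F$
to $\SM(n,L)$ is $\theta$.
\item[(b)] On the base of a family of bundles in $\M(r,r(g-1))$, the pullback
of $\cO(\Theta)$ is the inverse of the determinant of cohomology. We need only
the consequence that its pullback to $J_{g-1}$ under $N\mapsto N^{\oplus r}$
is $\cO(r\Theta)$.
\end{enumerate}

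In genus one, $\M(n,d)$ is the symmetric product $S^hC$, the subvariety $\SM$
is a complete linear system, and a theta bundle is given by a divisor
$q+S^{h-1}C$ (see \cite{Tu}). This divisor cuts out a hyperplane on the linear
system and $hq$ on the small diagonal, which gives (a) and the stated
consequence of (b) in that case too.

\section{The tensor product map}\label{tensor}

Consider
$$\tau:\SM\times J\to\M,\qquad (E,x)\mapsto E\otimes x.$$
The two facts we need about $\tau$ are known \cite[\S\S 2--3]{DT}. We prove
them directly.

\begin{prop}\label{cover}
The map $\tau$ is an \'etale Galois covering with group $T_n$, where
$t\in T_n$ acts by $(E,x)\mapsto(E\otimes t^{-1},x\otimes t)$.
\end{prop}

\noindent{\sc Proof.}
The automorphism $(E,x)\mapsto(E\otimes x,x)$ of $\M\times J$ carries
$\SM\times J$ onto the fiber product $\{(E,x)\mid\det E=L\otimes x^n\}$. So
$\tau$ is the base change, by $\det:\M\to J_d$, of the $T_n$-covering
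$J\to J_d$, $x\mapsto L\otimes x^n$. \qed

\begin{prop}\label{pullback}
Let $r=n^2/h$. Then $\tau^*\theta_F\simeq\theta\boxtimes\theta_N^{r}$ for some
$N\in J_{g-1}$.
\end{prop}

\noindent{\sc Proof.}
The bundles $E\otimes F$ with $E\in\SM$ all have the same determinant, of
degree $r(g-1)$. Write it as $N^r$, put $S=\SM(r,N^r)$, and let $\eta$ be the
pullback of $\cO(\Theta)$ under the tensor product map
$S\times J\to\M(r,r(g-1))$.

Every $x\in J$ is a minimal complementary bundle for $\M(r,r(g-1))$, so by (a)
the restrictions of $\eta$ to the slices $S\times\{x\}$ are all isomorphic. By
the seesaw theorem \cite[\S 5]{AV}, $\eta$ is then an external product. Its
second factor is its restriction to $\{N^{\oplus r}\}\times J$, which is
$\theta_N^r$ by (b). Pulling $\eta$ back by $(E,x)\mapsto(E\otimes F,x)$, we
get $\tau^*\theta_F\simeq\xi\boxtimes\theta_N^r$ for some line bundle $\xi$ on
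$\SM$. Setting $x=\cO_C$ gives $\xi\simeq\theta$, by (a). \qed

\section{Proof of Theorem 1}\label{proof}

Put $m=kn^2/h$, which is a multiple of $n$, and
$$W=H^0(\SM,\theta^k),\qquad U=H^0(J,\theta_N^m).$$
By Proposition~\ref{cover}, the sections of $\theta_F^k$ are the
$T_n$-invariant sections of $\tau^*\theta_F^k$. By Proposition~\ref{pullback},
this bundle is $\theta^k\boxtimes\theta_N^m$. Hence
\begin{equation}\label{inv}
H^0(\M,\theta_F^k)=(W\otimes U)^{T_n}.
\end{equation}
To count the invariants we use one lemma about classical theta functions,
which is proved at the end of the section.

\begin{lem}\label{classical}
The space $U$ has dimension $m^g$. For $t\in T_n$, translation by $t$ has a
lift to $\theta_N^m$, and the resulting operator $B_t$ on $U$ has trace zero
unless $t$ is trivial.
\end{lem}

Let $t\in T_n$. The automorphism $E\mapsto E\otimes t^{-1}$ of $\SM$ preserves
the ample generator $\theta$, so it has a lift to $\theta^k$. Let $A_t$ be the
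resulting operator on $W$. The action of $t$ on $\SM\times J$ now has two lifts
to $\theta^k\boxtimes\theta_N^m$: the natural one used in (\ref{inv}), and the
product of the lifts chosen on the two factors. Their ratio is a nowhere
vanishing function on a projective variety, hence a constant, which we absorb
into $A_t$. Thus $t$ acts on $W\otimes U$ as $A_t\otimes B_t$.

The average of these operators is a projection onto the invariants, so its
trace is their dimension. By Lemma~\ref{classical}, only the identity of $T_n$
contributes:
$$\dim H^0(\M,\theta_F^k)
=\frac{1}{n^{2g}}\sum_{t\in T_n}\tr A_t\,\tr B_t
=\frac{m^g}{n^{2g}}\,\dim W
=\Big(\frac kh\Big)^g\dim W.$$
This is Theorem~\ref{formula}. \qed

\noindent{\sc Proof of Lemma} \ref{classical}.
By Riemann's theorem, $\theta_N$ is a translate of the line bundle of
Riemann's theta function \cite[Ch.~II, \S 3]{Tata}. So after moving the origin
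we may write $J=\CC^g/(\ZZ^g+\Omega\ZZ^g)$, with $\Omega$ the symmetric period
matrix, in such a way that the local sections of $\theta_N^m$ are the
holomorphic functions satisfying
\begin{equation}\label{fe}
f(z+p+\Omega q)=\e\big(-\tfrac m2\,q\cdot\Omega q-m\,q\cdot z\big)f(z),
\qquad p,q\in\ZZ^g.
\end{equation}
Fourier expansion \cite[Ch.~II, \S 1]{Tata} shows that the entire solutions
have the basis
$$\vartheta_j(z)=\sum_{u\in j+m\ZZ^g}
\e\big(\tfrac1{2m}\,u\cdot\Omega u+u\cdot z\big),
\qquad j\in\ZZ^g/m\ZZ^g.$$
In particular $\dim U=m^g$.

Translation by $t$ is $z\mapsto z+a+\Omega b$ with $a,b\in\frac1n\ZZ^g$. Since
$ma$ and $mb$ are integral, the formula
$$(B_tf)(z)=\e\big(\tfrac m2\,b\cdot\Omega b+m\,b\cdot z\big)\,
f(z+a+\Omega b)$$
preserves (\ref{fe}), and so defines a lift. Completing the square in the
series for $\vartheta_j$ gives
\begin{equation}\label{matrix}
B_t\vartheta_j=\e(a\cdot j)\,\vartheta_{j+mb}.
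\end{equation}
If $b\notin\ZZ^g$, every diagonal entry of this matrix is zero. If
$b\in\ZZ^g$ and $t$ is nontrivial, then $a\notin\ZZ^g$. The trace
$\sum_j\e(a\cdot j)$ is then the sum of the values of a nontrivial character
of $\ZZ^g/m\ZZ^g$, which is zero. \qed

\section{An explicit decomposition}\label{explicit}

This section is not needed for Theorem~\ref{formula}. It shows that
(\ref{matrix}) also constructs the theta functions for $\GL(n)$ out of those
for $\SL(n)$. The method is the usual one of solving for Fourier
coefficients, used for vector-valued theta functions with commuting
multipliers in \cite[\S 2]{Mi}. Its two steps are analogous to the selection
and identification rules of \cite{MS}.

Write $T_n=K\times K'$, where $K$ consists of the points $a$ and $K'$ of the
points $\Omega b$, for $a,b\in\frac1n\ZZ^g/\ZZ^g$. Both $a\mapsto B_a$ and
$a\mapsto A_a\otimes B_a$ are representations of $K$, hence so is
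$a\mapsto A_a$. For $j\in\ZZ^g$, set
$$W_j=\{w\in W\mid A_aw=\e(-a\cdot j)\,w\ \mbox{ for all }a\in K\}.$$

\begin{prop}
Let $\bar n=n/h$. Then
$$H^0(\SM,\theta^k)=\bigoplus_{0\le j_1,\dots,j_g<h\bar n}W_j,\qquad
H^0(\M,\theta_F^k)\simeq\bigoplus_{0\le j_1,\dots,j_g<k\bar n}W_j,$$
where in the second sum $w\in W_j$ corresponds to the section
$\sum_{t\in K'}A_tw\otimes B_t\vartheta_j$.
\end{prop}

\noindent{\sc Proof.}
The first sum is the decomposition of $W$ into eigenspaces of $K$. By
(\ref{matrix}), the $K$-invariants in $W\otimes U$ are
$\bigoplus_{j\bmod m}W_j\otimes\vartheta_j$. The group $K'$ commutes with $K$,
so it preserves this space, and $\Omega b$ carries the summand of index $j$
onto that of index $j+mb$. As $m/n=k\bar n$, the summands are permuted freely,
and the orbits are the classes of $j$ modulo $k\bar n$. A $K'$-invariant
vector is therefore given by an arbitrary choice of one component in each
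orbit. Now apply (\ref{inv}). \qed

\begin{thebibliography}{99}

\bibitem{Be} A. Beauville, The Verlinde formula for $\mathrm{PGL}_p$, in
{\it The Mathematical Beauty of Physics}, World Scientific, 1997, 141--151.

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, Spectral curves
and the generalised theta divisor, {\it J. reine angew. Math.} 398 (1989),
169--179.

\bibitem{Bel} P. Belkale, Strange duality and the Hitchin/WZW connection,
{\it J. Differential Geom.} 82 (2009), 445--465; arXiv:0705.0717.

\bibitem{DT} R. Donagi and L. W. Tu, Theta functions for $\SL(n)$ versus
$\GL(n)$, {\it Math. Res. Lett.} 1 (1994), 345--357; arXiv:alg-geom/9303004.

\bibitem{DN} J.-M. Drezet and M. S. Narasimhan, Groupe de Picard des
vari\'et\'es de modules de fibr\'es semi-stables sur les courbes
alg\'ebriques, {\it Invent. Math.} 97 (1989), 53--94.

\bibitem{Mi} A. E. Mironov, Commutative rings of differential operators
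corresponding to multidimensional algebraic varieties, arXiv:math-ph/0211006.

\bibitem{MS} G. Moore and N. Seiberg, Taming the conformal zoo,
{\it Phys. Lett. B} 220 (1989), 422--430.

\bibitem{AV} D. Mumford, {\it Abelian Varieties}, Oxford University Press,
1970.

\bibitem{Tata} D. Mumford, {\it Tata Lectures on Theta I}, Birkh\"auser, 1983.

\bibitem{Op} D. Oprea, The Verlinde bundles and the semihomogeneous Wirtinger
duality, {\it J. reine angew. Math.} 654 (2011), 181--217; arXiv:0812.4962.

\bibitem{Po} M. Popa, Verlinde bundles and generalized theta linear series,
{\it Trans. Amer. Math. Soc.} 354 (2002), 1869--1898; arXiv:math/0002017.

\bibitem{Tu} L. W. Tu, Semistable bundles over an elliptic curve,
{\it Adv. Math.} 98 (1993), 1--26.

\end{thebibliography}
\end{document}
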